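# Rational surgery formula for torsions and the sign of the Seiberg-Witten invariants of 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the sign-refined torsion of a 3-manifold obtained by arbitrary Dehn surgery on a link with rationally null-homologous components in any closed oriented 3-manifold. We also determine the sign in the Meng-Taubes-Turaev equality between the torsion function and the Seiberg-Witten invariant. Together these results give a surgery formula for the Seiberg-Witten invariant with no sign indeterminacy.

**Contents**

Introduction

1. Torsions of Dehn fillings
2. Homology orientations of fillings
3. The leading term of the torsion
4. A surgery formula for $\varphi$-torsions
5. A surgery formula for $\tau(M)$
6. Monopoles and their parity
7. The sign theorem
8. A surgery formula for the Seiberg-Witten invariants

## Introduction

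In 1996 Meng and Taubes [MT] related the Seiberg-Witten invariant of a closed oriented 3-manifold $M$ with $b_1(M)\ge 1$ to the Milnor torsion. Turaev [Tu1], [Tu2] refined this to an equality $SW(M,e)=\pm\mathcal T(M,e)$. Here $e$ is an Euler ($=Spin^c$) structure and $\mathcal T(M,e)$ is the coefficient of $1$ in the torsion $\tau(M,e,\omega_M)$, taken with the canonical homology orientation. In [Tu3] he deduced surgery formulas for $\tau$ and $\pm SW$.

These formulas have two limitations. First, the surgery must be integral and must take place in an integral homology sphere. Second, the sign in front of $SW$ is undetermined and could depend on $M$. It is left open in [Tu3], and a sign ambiguity remains in the survey [Tu4] and in the Heegaard Floer analogue [OS, Theorem 1.2]. (In [Ni] the equality is quoted without a sign, with references to the papers above.) For $b_1=1$ the sign is fixed by wall crossing. For $b_1\ge2$ the theorem of [MT] sees only the Alexander polynomial $\Delta(M)$, so it says nothing about the sign when $\Delta(M)=0$. We know of no earlier determination of the sign in general.

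This paper removes both limitations. We count monopoles with the signs given by the canonical mod 2 grading of Kronheimer and Mrowka (Sect. 6.1) and prove that
$$SW(M,e)=(-1)^{b_1(M)+1}\,\mathcal T(M,e)\tag{0.a}$$
for all $M$ with $b_1(M)\ge1$ and all $e$ (Theorem 7.1).

We then let $M$ be obtained by Dehn surgery, with any slopes, on a link $L$ in any closed oriented 3-manifold $N$. We assume only that the components of $L$ have finite order in $H_1(N)$; this assumption cannot be dropped (Remark 4.4). Theorems 4.3, 5.2 and 8.1 express $\tau(M,e,\omega_M)$ and $SW(M,e)$ through the principal minors of the rational linking matrix and the torsions of the exteriors of the sublinks of $L$. Where Theorem 11.2 of [Tu3] has $3^s$ terms, Theorem 5.2 has $2^s$.

Here is the result in its simplest case. Let $L=L_1\cup\dots\cup L_m$ be an algebraically split oriented link in an integral homology sphere. For $J\subset\{1,\dots,m\}$ with $|J|\ge2$, expand the Conway function of the sublink $L^J=\bigcup_{j\in J}L_j$ as
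$$\nabla_{L^J}=\prod_{j\in J}(t_j^2-1)\sum_{l\in\mathbf Z^J}z_l(L^J)\prod_{j\in J}t_j^{l_j}.$$
Let $M$ be obtained by surgery with coefficients $f_1,\dots,f_m\in\mathbf Q$, and suppose that $J_0=\{j\mid f_j=0\}$ has at least two elements. A tuple $k$ of $m$ odd integers determines an Euler structure $e_k^M$ on $M$. Let $\nu(f,a)$ be the number of points of the set $f\mathbf Z$ in the interval $[a,a+1)$. Then
$$SW(M,e_k^M)=\sum_{J\supset J_0}(-1)^{|J|+1}\prod_{j\in J\setminus J_0}\operatorname{sign}(f_j)\sum_{l\in\mathbf Z^J}z_l(L^J)\prod_{j\in J}\nu\Big(f_j,\frac{k_j+l_j}2\Big).\tag{0.b}$$
For integral $f_j$ this is $(-1)^{n_-+1}$ times the right-hand side of formula (0.b) of [Tu3], where $n_-$ is the number of negative $f_j$.

Our torsion computations start from the Torres and additivity formulas of [Tu3]. The idea of handling an exceptional character by deforming it underlies [Tu3, Sect. 8–9] and [NN, Appendix A]. Sums over sublinks of determinants times mixed derivatives of Conway functions occur in Lescop's formula for the Casson-Walker invariant [Le]. The new steps here are a description of the whole leading term of the torsion at such a character, and an inversion by MacMahon's identity.

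Formula (0.a) is proved by induction on $b_1$, using the exact triangle of [KMOS] and Turaev's theorem for $b_1=1$. Triangles and surgery relations were used to identify Euler characteristics with classical invariants in [MW], [Ni], [OS]. The gauge-theoretic results we need are quoted in Sect. 6.

## 1. Torsions of Dehn fillings

**1.1. Notation.** All 3-manifolds are compact, connected and oriented, with boundary empty or consisting of tori. The group $H=H_1(X)$ of a 3-manifold $X$ is written multiplicatively. The homology of tori and homology with field coefficients are written additively. A *character* is a homomorphism $\varphi:H\to\mathbf C^*$.

We use the following objects from [Tu3]:

- the $H$-torsor $\operatorname{Eul}(X)$ of Euler structures, with Chern class $c(e)\in H$;
- the torsions $\tau^\varphi(X,e,\omega)\in\mathbf C$, where $\omega$ is an orientation of $H_*(X;\mathbf R)$;
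- the torsion $\tau(X,e,\omega)$, which lies in the total ring of fractions $Q(H)$ of $\mathbf Z[H]$ and satisfies $\tau(X,ge,\pm\omega)=\pm g\,\tau(X,e,\omega)$.

For closed $X$, the canonical homology orientation $\omega_X$ is given by a basis $([pt],v,v^*,[X])$, where $v$ is a basis of $H_1(X;\mathbf R)$ and $v^*$ is the dual basis of $H_2(X;\mathbf R)$.

Write $\tau=\tau(X,e,\omega)$. By [Tu3, Lemmas 7.3.1, 7.3.2], $\tau\in\mathbf Z[H]$ if $b_1(X)\ge2$, and $(g-1)^2\tau\in\mathbf Z[H]$ for all $g\in H$ if $b_1(X)=1$. In both cases
$$\tau^\varphi(X,e,\omega)=(\varphi(g)-1)^{-2}\,\varphi\big((g-1)^2\tau\big)\quad\text{whenever }\varphi(g)\ne1.\tag{1.1.a}$$
Hence, for $\varphi\ne1$, the function $\xi\mapsto\tau^{\varphi\exp\xi}(X,e,\omega)$ is holomorphic near $0\in H^1(X;\mathbf C)$. This holds trivially also when $b_1(X)=0$.

Let $\mathcal Q(H)\subset Q(H)$ be the subring generated by $\mathbf Q[H]$ and all $(g-1)^{-1}$ with $g$ of infinite order. Call a character *generic* if its kernel is finite. Generic characters extend to $\mathcal Q(H)$. They are dense among all characters, so they separate the elements of $\mathcal Q(H)$.

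**1.2. Fillings.** A *slope* on a torus $T\subset\partial X$ is a primitive element $\gamma\in H_1(T)$; we distinguish $\gamma$ from $-\gamma$. Let $X(\gamma)$ be obtained by attaching a solid torus $Z$ whose oriented meridional disc $D$ has boundary $\gamma$. Orient the core of $Z$ so that it meets $D$ positively. In the notation of [Tu3, Sect. 6.1], $X(\gamma)=M_{X,\gamma,+1}$.

We compute intersection numbers on $T$ with the orientation of $\partial Z$. If $h$ is the class of the core, then $\beta\in H_1(T)$ maps to $h^{\gamma\cdot\beta}\in H_1(X(\gamma))$.

Let $X'$ be obtained from $X$ by filling several tori. Then $e$ and $\omega$ induce $e^{X'}$ and $\omega^{X'}$, and the fillings may be performed one at a time in any order [Tu3, Sect. 1.5, Lemma 3.3]. The map $e\mapsto e^{X'}$ is onto. The class $c(e^{X'})$ is the image of $c(e)$ divided by the product of the cores. When $X,e,\omega$ are fixed and $\varphi$ factors through $H_1(X')$, we write
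$$\tau^\varphi[X']=\tau^\varphi(X',e^{X'},\omega^{X'}).$$

The Torres formula [Tu3, Lemma 5.1] says that if $\varphi(\gamma)=1$, then
$$\tau^\varphi[X]=(\varphi(h)-1)\,\tau^\varphi[X(\gamma)].\tag{1.2.a}$$
The additivity formula [Tu3, Lemma 6.4] says that if $\varphi(H_1(T))=1$ and $\gamma,\gamma',\gamma+\gamma'$ are slopes on $T$, then
$$\tau^\varphi[X(\gamma+\gamma')]=\tau^\varphi[X(\gamma)]+\tau^\varphi[X(\gamma')].\tag{1.2.b}$$
The next consequence is noted, for one torus, in [Ni].

**1.3. Lemma.** *Let $\varphi$ be trivial on the boundary tori $T_j$, $j\in J$. There is a multilinear form $\Phi$ on $\prod_{j\in J}H_1(T_j;\mathbf C)$ such that $\Phi(\gamma)=\tau^\varphi[X(\gamma)]$ for every tuple of slopes $\gamma=(\gamma_j)_{j\in J}$.*

*Proof.* Any one of the tori may be filled last. It is therefore enough to show that a function $F$ on the primitive vectors of $\mathbf Z^2$, additive in the sense of (1.2.b), is linear.

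Subtracting a linear function, we may assume that $F(a)=F(b)=0$ for the standard basis $a,b$. Additivity gives $F(a-b)=F(b-a)=0$, and then $F(-b)=F(-a)=0$. Every primitive vector other than $\pm a,\pm b$ is a sum of two primitive vectors of smaller $\ell^1$-norm. Hence $F=0$. ∎

## 2. Homology orientations of fillings

**2.1. The induced orientation.** Let $\partial V$ be a single torus, let $\omega$ be a homology orientation of $V$, and let $M=V(\gamma)$. Give $H_*(M,V;\mathbf R)$ the basis $[D],[Z]$. Let $\tilde\omega$ be the homology orientation of $M$ for which the real homology sequence of $(M,V)$ has positive torsion. By definition [Tu3, (3.2.b)],
$$\omega^M=(-1)^{1+(b_1(V)+1)(b_1(M)+1)}\,\tilde\omega.\tag{2.1.a}$$
Define $\delta(\gamma)=\pm1$ by $\omega^{V(\gamma)}=\delta(\gamma)\,\omega_{V(\gamma)}$.

**2.2. Lemma.** *One of the two slopes vanishing in $H_1(V;\mathbf R)$, call it $\lambda$, satisfies*
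$$\delta(\gamma)=\operatorname{sign}(\gamma\cdot\lambda)\ \text{ for }\gamma\ne\pm\lambda,\qquad\delta(\pm\lambda)=\mp1.$$
*Replacing $\omega$ by $-\omega$ replaces $\lambda$ by $-\lambda$.*

*Proof.* The formulas for $(\omega,\lambda)$ are equivalent to those for $(-\omega,-\lambda)$. So we may fix a slope $\lambda$ vanishing in $H_1(V;\mathbf R)$ and look for one $\omega$ satisfying them.

Set $b=b_1(V)$ and choose a slope $\mu$ with $\mu\cdot\lambda=1$. Choose a basis $v_1,\dots,v_{b-1},\mu$ of $H_1(V;\mathbf R)$. The space $H_2(V;\mathbf R)$ is dual to $H_1(V;\mathbf R)/\mathbf R\mu$; let $v^*$ be its basis dual to $v$. We compute $\delta$ for the orientation $\omega_0=([pt],v,\mu,v^*)$.

Let $\gamma\ne\pm\lambda$. Then $\omega_M=([pt],v,v^*,[M])$. In the homology sequence, $[M]\mapsto[Z]$ and $[D]\mapsto(\gamma\cdot\lambda)\mu$, while $[pt],v,v^*$ map to themselves. The sign of its torsion is $(-1)^{b-1}\operatorname{sign}(\gamma\cdot\lambda)$, where the first factor comes from moving $\mu$ past $v$. The sign in (2.1.a) is $-1$. Thus $\delta(\gamma)=(-1)^b\operatorname{sign}(\gamma\cdot\lambda)$.

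Let $\gamma=\pm\lambda$. Then $\omega_M=([pt],v,\mu,v^*,S,[M])$, where $S\cdot v_i=0$ and $S\cdot\mu=1$. The core is homologous to $\mp\mu$, so $S\mapsto\mp[D]$. Again $[M]\mapsto[Z]$, and the basis vectors of $H_*(V;\mathbf R)$ map to themselves. The torsion has sign $\mp1$, and the sign in (2.1.a) is $(-1)^b$. Thus $\delta(\pm\lambda)=\mp(-1)^b$.

Hence $\omega=(-1)^b\omega_0$ is as required. ∎

## 3. The leading term of the torsion

**3.1. Lemma.** *In the setting of Lemma 1.3, let $\varphi\ne1$. For $\xi\in H^1(X;\mathbf C)$ and $j\in J$, define $\xi_j\in H_1(T_j;\mathbf C)$ by $\xi_j\cdot\beta=\xi(\beta)$ for all $\beta\in H_1(T_j)$. Then the Taylor expansion at $\xi=0$ is*
$$\tau^{\varphi\exp\xi}[X]=\Phi\big((\xi_j)_{j\in J}\big)+(\text{terms of degree}>|J|).$$

*Proof.* The homogeneous terms of the Taylor series are polynomials in $\xi$. It suffices to compute them for $\xi\in H^1(X;\mathbf Q)$.

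For such $\xi$, write $\xi_j=c_j\gamma_j$ with $c_j\in\mathbf Q$ and $\gamma_j$ a slope. If $\xi_j=0$, take any slope. Since $\xi(\gamma_j)=0$, the class $\xi$ extends to $X(\gamma)$, and it takes the value $c_j$ on the $j$-th core. By (1.2.a), for $z\in\mathbf C$,
$$\tau^{\varphi\exp(z\xi)}[X]=\prod_{j\in J}\big(\exp(zc_j)-1\big)\cdot\tau^{\varphi\exp(z\xi)}[X(\gamma)].$$
By Sect. 1.1 the last factor is holomorphic at $z=0$, where its value is $\Phi(\gamma)$. The right-hand side is therefore $z^{|J|}\prod_jc_j\,\Phi(\gamma)+O(z^{|J|+1})$, and $\prod_jc_j\,\Phi(\gamma)=\Phi((\xi_j)_j)$. ∎

## 4. A surgery formula for $\varphi$-torsions

**4.1. Setting and notation.** Let $N$ be a closed 3-manifold. Let $L=L_1\cup\dots\cup L_m\subset N$ be an oriented link whose components have finite order in $H_1(N)$. Let $E$ be its exterior, with boundary tori $T_i$ and meridians $\mu_i$, so that $N=E(\mu_1,\dots,\mu_m)$. For $K\subset\{1,\dots,m\}$, let $\overline K$ be the complement of $K$. Let $E^K$ be the exterior of $L^K$, obtained by filling $E$ along the $\mu_i$ with $i\in\overline K$. In particular $E^\emptyset=N$.

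A Dehn surgery on $L$ is given by slopes $\alpha_i$ on $T_i$ with $q_i=\mu_i\cdot\alpha_i>0$. (Components with trivial surgery are to be deleted.) Set
$$M=E(-\alpha_1,\dots,-\alpha_m),\qquad H=H_1(M),$$
and let $h_i\in H$ be the classes of the cores. Then $\mu_i$ maps to $h_i^{q_i}$. So for integral surgery the cores are oriented as in [Tu3].

For each $j$ fix a rational 2-chain in $N$ bounded by $L_j$. Intersection with it defines a class $x_j\in H^1(E^K;\mathbf Q)$ for every $K\ni j$, with $x_j(\mu_i)=1$ if $i=j$ and $0$ otherwise. Put
$$a_i=\alpha_i/q_i\in H_1(T_i;\mathbf Q),\qquad B_{ij}=x_j(a_i).$$
The matrix $B$ is symmetric. Its off-diagonal entries are the rational linking numbers, and its diagonal entries are the surgery coefficients. Let $n_+,n_-,n_0$ be its numbers of positive, negative and zero eigenvalues. Let $B_I$ be the principal submatrix indexed by $I$, with $\det B_\emptyset=1$.

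The $\mu_j$ with $j\in K$ form a basis of the kernel of the surjection $H_1(E^K;\mathbf Q)\to H_1(N;\mathbf Q)$. In this kernel $a_i=\sum_{j\in K}B_{ij}\mu_j$. Hence
$$b_1(E^K)=b_1(N)+|K|,\qquad b_1(M)=b_1(N)+n_0.\tag{4.1.a}$$

Fix $e\in\operatorname{Eul}(E)$, and let $\omega$ be the homology orientation of $E$ with $\omega^N=\omega_N$. Set
$$\tau_K=\tau(E^K,e^{E^K},\omega^{E^K}).$$
For $J\subset K$ and a character $\varphi\ne1$ of $H_1(E^K)$, let $\partial_J\tau_K(\varphi)$ be the coefficient of $\prod_{j\in J}u_j$ in the Taylor series of $\tau^{\varphi\exp(\sum_{j\in J}u_jx_j)}[E^K]$. If $\tau_K=\sum_gc_g\,g$ lies in the group ring, then
$$\partial_J\tau_K(\varphi)=\sum_gc_g\,\varphi(g)\prod_{j\in J}x_j(g).\tag{4.1.b}$$

When $N$ is an integral homology sphere these data are classical. The Euler structures $e_k$ on $E$ are labelled by charges $k\in\mathbf Z^m$, with $c(e_k)=\prod t_i^{k_i}$, where $t_i$ is the class of $\mu_i$. Our $\omega$ is opposite to the orientation $\omega_L$ of [Tu3]. Indeed, Lemmas 3.3 and 3.4 there reduce this claim to a knot, and for a knot it is the case $b=1$ of the proof of Lemma 2.2. By [Tu3, Sect. 1.6 and (8.1.b)], for $e=e_k$ and $K\neq\emptyset$,
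$$\tau_K=\prod_{j\in K}t_j^{(k_j-lk(L_j,L^{\overline K}))/2}\cdot\nabla_{L^K}\big((t_j^{1/2})_{j\in K}\big).\tag{4.1.c}$$
In this case $\partial_J=\prod_{j\in J}t_j\,\partial/\partial t_j$.

**4.2. Lemma.** $\omega^M=(-1)^{n_+}\,\omega_M$.

This extends [Tu3, Appendix 2].

*Proof.* Let $M_j=E(-\alpha_1,\dots,-\alpha_j,\mu_{j+1},\dots,\mu_m)$ and $B^j=B_{\{1,\dots,j\}}$. Thus $M_0=N$ and $M_m=M$. Fix $j\ge1$ and write $\mu,\alpha,q$ for $\mu_j,\alpha_j,q_j$. Then $M_{j-1}=V(\mu)$ and $M_j=V(-\alpha)$, where $V$ is obtained from $E$ by filling all tori except $T_j$. Take $\delta$ and $\lambda$ from Lemma 2.2 for $\omega^V$. By induction it suffices to prove that
$$\delta(-\alpha)/\delta(\mu)=(-1)^{n_+(B^j)-n_+(B^{j-1})}.\tag{4.2.a}$$

The span of $\mu_1,\dots,\mu_j$ in $H_1(V;\mathbf R)$ is the quotient of $\mathbf R^j$ by the first $j-1$ rows of $B^j$. The last row represents $\alpha/q$. Let $y=(B_{ij})_{i<j}$.

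*Case 1: $y=B^{j-1}y'$ for some $y'$.* Put $s=B_{jj}-y\cdot y'$. Then $B^j$ is congruent to $B^{j-1}\oplus(s)$. In $H_1(V;\mathbf R)$ we have $\mu\ne0$ and $\alpha=qs\mu$.

If $s\ne0$, then $\alpha\cdot\lambda=qs\,\mu\cdot\lambda$, and both sides of (4.2.a) equal $-\operatorname{sign}(s)$. If $s=0$, then $\alpha=\epsilon\lambda$ with $\epsilon=\pm1$. Here $\delta(-\alpha)=\epsilon$ and $\delta(\mu)=\operatorname{sign}(\epsilon\,\mu\cdot\alpha)=\epsilon$, so both sides equal $1$.

*Case 2: $y\notin\operatorname{Im}B^{j-1}$.* Then $\operatorname{rank}B^j=\operatorname{rank}B^{j-1}+2$, so each of $n_+,n_-$ grows by one. Some vector of $\operatorname{Ker}B^{j-1}$ is not orthogonal to $y$, so $\mu=0$ in $H_1(V;\mathbf R)$. Write $\mu=\epsilon\lambda$. Then $\delta(\mu)=-\epsilon$ and $\delta(-\alpha)=\operatorname{sign}(-\epsilon\,\alpha\cdot\mu)=\epsilon$. Both sides of (4.2.a) equal $-1$. ∎

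**4.3. Theorem.** *In the setting of Sect. 4.1, let $\varphi\ne1$ be a character of $H$ and let $J=\{j\mid\varphi(h_j)=1\}$. Then*
$$\tau^\varphi(M,e^M,\omega_M)=(-1)^{n_+}\,\frac{\prod_{j\in J}q_j}{\prod_{j\notin J}(\varphi(h_j)-1)}\;\sum_{I\subset J}(-1)^{|I|}\det B_I\cdot\partial_{J\setminus I}\tau_{\overline I}(\varphi).\tag{4.3.a}$$

Here $\varphi$ is also viewed as a character of $H_1(E)$. It is trivial on $T_j$ for $j\in J$, so it factors through $H_1(E^{\overline I})$ for $I\subset J$. There is no condition on $b_1(M)$.

*Proof.* Let $\Phi$ be the form of Lemma 1.3 for $E,e,\omega,\varphi,J$. For $K\subset J$, let $\Psi_K$ be the value of $\Phi$ on the tuple with $\mu_j$ in the places $j\in K$ and $-a_j$ in the places $j\in J\setminus K$. Applying (1.2.a) to the tori with $j\notin J$, we get
$$\prod_{j\notin J}(\varphi(h_j)-1)\cdot\tau^\varphi[M]=\Phi\big((-\alpha_j)_{j\in J}\big)=\prod_{j\in J}q_j\cdot\Psi_\emptyset.$$
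By Lemma 4.2, it remains to show that the sum in (4.3.a) equals $\Psi_\emptyset$.

Fix $I\subset J$. Apply Lemma 3.1 to $E^{\overline I}$, the tori $T_j$ with $j\in J\setminus I$, and $\xi=\sum_{i\in J\setminus I}u_ix_i$. The relevant multilinear form is $\Phi$ with $\mu_i$ inserted in the places $i\in I$. For $j\in J\setminus I$ we have $\xi(\mu_j)=u_j$, $\xi(a_j)=\sum_{i}B_{ji}u_i$ and $\mu_j\cdot a_j=1$. Therefore
$$\xi_j=\Big(\sum_{i\in J\setminus I}B_{ji}u_i\Big)\mu_j+u_j\,(-a_j).$$
The term of degree $|J\setminus I|$ in the Taylor series is thus
$$\sum_{I\subset K\subset J}\Psi_K\prod_{j\in K\setminus I}\Big(\sum_{i\in J\setminus I}B_{ji}u_i\Big)\prod_{j\in J\setminus K}u_j.$$
Taking the coefficient of $\prod_{j\in J\setminus I}u_j$ gives
$$\partial_{J\setminus I}\tau_{\overline I}(\varphi)=\sum_{I\subset K\subset J}\operatorname{per}(B_{K\setminus I})\,\Psi_K,$$
where $\operatorname{per}$ is the permanent and $\operatorname{per}B_\emptyset=1$.

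It follows that the coefficient of $\Psi_K$ in the sum in (4.3.a) is
$$\sum_{I\subset K}(-1)^{|I|}\det B_I\,\operatorname{per}B_{K\setminus I}=\sum_\pi\,\prod_{j\in K}B_{j\,\pi(j)}\sum_{I=\pi(I)}(-1)^{\operatorname{cyc}(\pi|_I)}.$$
Here $\pi$ runs over the permutations of $K$, and $\operatorname{cyc}$ is the number of cycles. The inner sum equals $(1-1)^{\operatorname{cyc}(\pi)}$. So the coefficient is $1$ for $K=\emptyset$ and $0$ otherwise. (This identity is the multilinear case of MacMahon's master theorem [Ma].) ∎

**4.4. Remark.** Without the finite order assumption, the torsions of the sublinks and the homology of the exterior do not determine $\tau(M)$. Let $Y$ be either the 3-torus or $\#^3(S^1\times S^2)$. Take $N=Y\#(S^1\times S^2)$ and $L=S^1\times pt$.

The two exteriors $Y\#(S^1\times D^2)$ have the same homology, with the same peripheral classes. In both cases $\tau(N)=0$ and $\tau(E)=0$, since for a generic character the Mayer-Vietoris sequence of the separating sphere gives non-zero twisted $H_1$. Integral surgery on $L$ yields $Y$. Its torsion is non-zero in the first case (Example 8.3.1) and zero in the second.

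## 5. A surgery formula for $\tau(M)$

If $b_1(M)=0$, then $\tau(M,e^M,\omega_M)\in\mathbf Q[H]$ vanishes at the trivial character, and Theorem 4.3 determines it by Fourier inversion. In this section $b_1(M)\ge1$.

**5.1. Notation.** Let $I_0$ be the set of $j$ such that $h_j$ has finite order, and denote this order by $d_j$. For $j\in I_0$ put
$$\sigma_j=\frac1{d_j}\sum_{r=0}^{d_j-1}h_j^r,\qquad\rho_j=\sum_{r=0}^{d_j-1}\frac{2r+1-d_j}{2d_j}\,h_j^r.$$
For $j\notin I_0$ put $\sigma_j=0$ and $\rho_j=(h_j-1)^{-1}$. Thus $\rho_j$ is the reduced inverse of $h_j-1$ from [Tu3, Sect. 11.1]. In all cases
$$h_j\sigma_j=\sigma_j,\qquad\sigma_j\rho_j=0,\qquad(h_j-1)\rho_j=1-\sigma_j.\tag{5.1.a}$$

Let $I\subset I_0$. For $g\in H_1(E^{\overline I})$, let $[g]\in H$ be the image of any lift of $g$ to $H_1(E)$. Set
$$R_I(g)=[g]\,\prod_{i\in I}q_i\sigma_i\,\prod_{j\in\overline I}\big(\rho_j+q_j\,x_j(g)\,\sigma_j\big)\in\mathcal Q(H).$$
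Because of the factors $\sigma_i$, this does not depend on the lift. Extend $R_I$ additively to the group ring.

The group $H_1(E^{\overline{I_0}})$ maps onto $H/\operatorname{Tors}H$. So by (4.1.a) we have $b_1(E^{\overline I})\ge2$, and $\tau_{\overline I}$ lies in the group ring, with one possible exception: $I=I_0$ and $b_1(E^{\overline I})=1$. In that case the map onto $H/\operatorname{Tors}H$ has finite kernel, and $R_I(ga)=[g]R_I(a)$. We then set
$$R_I(\tau_{\overline I})=([g]-1)^{-2}R_I\big((g-1)^2\tau_{\overline I}\big)$$
for any $g$ of infinite order.

**5.2. Theorem.** *In the setting of Sect. 4.1, if $b_1(M)\ge1$ then*
$$\tau(M,e^M,\omega_M)=(-1)^{n_+}\sum_{I\subset I_0}(-1)^{|I|}\det B_I\cdot R_I(\tau_{\overline I}).\tag{5.2.a}$$

*Proof.* Both sides lie in $\mathcal Q(H)$, so we may compare their values at a generic character $\varphi$. The set $J=\{j\mid\varphi(h_j)=1\}$ is contained in $I_0$. For $j\in J$ we have $\varphi(\sigma_j)=1$ and $\varphi(\rho_j)=0$. For $j\notin J$ we have $\varphi(\sigma_j)=0$ and $\varphi(\rho_j)=(\varphi(h_j)-1)^{-1}$.

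Hence $\varphi(R_I(\tau_{\overline I}))=0$ unless $I\subset J$. For $I\subset J$, formula (4.1.b), or (1.1.a) in the exceptional case, gives
$$\varphi(R_I(\tau_{\overline I}))=\prod_{j\in J}q_j\prod_{j\notin J}(\varphi(h_j)-1)^{-1}\cdot\partial_{J\setminus I}\tau_{\overline I}(\varphi).$$
Now apply Theorem 4.3. ∎

## 6. Monopoles and their parity

This section fixes conventions and states the known results used in Sect. 7.

**6.1. The parity.** Monopoles and monopole Floer groups carry a canonical mod 2 grading [KM1, Sect. 22.4 and 25.4]. We normalize it by two rules. The group $\widecheck{HM}(S^3)$ is even. The map induced by a cobordism $W$ from $Y_0$ to $Y_1$ has the parity of
$$\iota(W)=\tfrac12\big(\chi(W)+\operatorname{signature}(W)+b_1(Y_1)-b_1(Y_0)\big).\tag{6.1.a}$$
In [KMOS, Proposition 2.5] the two Betti numbers are interchanged. That grading is ours plus $b_1$.

The parity of an irreducible monopole is that of the spectral flow from a reducible configuration, and it gives the usual signs of monopoles [KM2, Sect. 2.5]. The definitions in [MT], [Li] can differ from it only in their treatment of the kernel $H^0\oplus H^1$ at the reducible configuration. For the homology orientation $\omega_M$ this contributes a sign depending on $b_1(M)$ alone.

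**6.2. The functions $SW$ and $\mathcal T$.** Let $M$ be closed with $b_1(M)\ge1$, and let $H=H_1(M)$. Identify Euler structures with $Spin^c$-structures as in [Tu1]. Perturb the Seiberg-Witten equations for $e$ by a closed 2-form. Normalize its class $\zeta\in H^2(M;\mathbf R)=H_1(M;\mathbf R)$ so that reducible solutions exist exactly when $\zeta=c(e)$.

For $\zeta\ne c(e)$ and generic data there are finitely many monopoles. The number of even ones minus the number of odd ones depends only on the component of $H_1(M;\mathbf R)\setminus\{c(e)\}$ containing $\zeta$.

If $b_1(M)\ge2$, this number is $SW(M,e)$. It vanishes for all but finitely many $e$.

If $b_1(M)=1$, choose a generator $t$ of $H/\operatorname{Tors}H$ and define $\deg_te$ by $c(e)=t^{\deg_te}$ modulo torsion. Let $SW_t(M,e)$ be the count for which $c(e)-\zeta$ is a positive multiple of $t$. If $\deg_te>0$ we may take $\zeta=0$. In particular $SW_t(M,e)=0$ for $\deg_te\gg0$.

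Choose a homomorphism $\theta:H\to\mathbf R$ with kernel $\operatorname{Tors}H$, and with $\theta(t)>0$ if $b_1(M)=1$. Expand the elements of $\mathcal Q(H)$ as series using
$$(g-1)^{-1}=-\sum_{r\ge0}g^r\ \ (\theta(g)>0),\qquad(g-1)^{-1}=\sum_{r<0}g^r\ \ (\theta(g)<0).$$
Write $(a)_1$ for the coefficient of $1$ in the expansion of $a$. Put
$$\mathcal T(M,e)=\big(\tau(M,e,\omega_M)\big)_1.$$
If $b_1(M)\ge2$ this is independent of $\theta$. If $b_1(M)=1$ we denote it by $\mathcal T_t(M,e)$; it vanishes for $\deg_te\gg0$.

**6.3. The case $b_1=1$.** By Turaev's theorem [Tu2], [Tu3, Sect. 12.1 and Appendix 3], there is a sign $\epsilon(M,t)$ such that for all $e$,
$$SW_t(M,e)=\epsilon(M,t)\,\mathcal T_t(M,e).\tag{6.3.a}$$
We have labelled the chambers so that both sides vanish for $\deg_te\gg0$. The wall crossing formula [MT], [Li] (see also [Ni, Sect. 1.2]) reads
$$SW_{t^{-1}}(M,e)-SW_t(M,e)=\tfrac\kappa2\deg_te.\tag{6.3.b}$$
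The sign $\kappa=\pm1$ depends only on the conventions, not on $M$, $t$ or $e$. We compute it in Sect. 7.2. The corresponding formula for the torsion [Tu3, Appendix 3] is
$$\mathcal T_{t^{-1}}(M,e)-\mathcal T_t(M,e)=\tfrac12\deg_te.\tag{6.3.c}$$

**6.4. Local coefficients.** Let $\Lambda$ be the Novikov field over $\mathbf Z/2\mathbf Z$ with real exponents. A loop $\eta\subset M$ defines a local system $\Gamma_\eta$ with fiber $\Lambda$. We write $HM(M,e;\eta)$ for $\widecheck{HM}(M,e;\Gamma_\eta)$, and $HM(M;\eta)$ for the direct sum over $e$. These are mod 2 graded $\Lambda[U]$-modules, and only finitely many summands are non-zero.

Suppose that $\eta$ is primitive in $H/\operatorname{Tors}H$. If $c(e)$ has infinite order, the Floer complex is generated by the monopoles with $\zeta=0$.

If $c(e)$ has finite order, then $\overline{HM}(M,e;\Gamma_\eta)=0$, so the "to" and "from" groups agree [KM2, Sect. 2.2]. By the comparison theorem [KM1, Theorem 31.1.3], they are isomorphic to the Floer homology for a perturbation with $\zeta$ a non-zero multiple of $[\eta]$. The isomorphism comes from continuation and preserves parity. The complex for this perturbation is generated by the finitely many monopoles.

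In both cases $HM(M,e;\eta)$ is finite dimensional, and its Euler characteristic is
$$\chi(M,e)=\begin{cases}SW(M,e)&\text{if }b_1(M)\ge2,\\SW_t(M,e)&\text{if }b_1(M)=1,\ \deg_te\ge0.\end{cases}\tag{6.4.a}$$
For $\deg_te=0$ we have used that the two chambers give the same number, by (6.3.b).

**6.5. The exact triangle.** Let $V$ be the exterior of a null-homologous knot in a closed 3-manifold $Y$. Let $M$ and $Y'$ be the results of $0$-surgery and $(+1)$-surgery on this knot, and let $\eta$ be a loop in $V$. By [KMOS, Theorem 2.4 and its version with local coefficients in Sect. 5], there is an exact sequence of $\Lambda[U]$-modules
$$\cdots\to HM(Y;\eta)\to HM(M;\eta)\to HM(Y';\eta)\to HM(Y;\eta)\to\cdots.\tag{6.5.a}$$
Each map is a sum over the $Spin^c$-structures of a 2-handle cobordism.

The three cobordisms have Euler characteristic $1$ and signatures $0,0,-1$, in the order shown. Also $b_1(M)=b_1(Y)+1=b_1(Y')+1$. By (6.1.a), the first map is odd and the other two are even.

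Each cobordism contains $V\times[0,1]$. Hence (6.5.a) is a direct sum of exact sequences indexed by the restrictions of the $Spin^c$-structures to $V$.

## 7. The sign theorem

**7.1. Theorem.** *Let $M$ be a closed connected oriented 3-manifold and let $e\in\operatorname{Eul}(M)$. If $b_1(M)=1$, then $SW_t(M,e)=\mathcal T_t(M,e)$ for both generators $t$. If $b_1(M)\ge2$, then*
$$SW(M,e)=(-1)^{b_1(M)+1}\,\mathcal T(M,e).$$

With the grading of [KMOS] in place of ours, the theorem reads $SW=-\mathcal T$ for all $b_1\ge1$.

**7.2. Proof for $b_1=1$.** For $\deg_te\ll0$, both $SW_{t^{-1}}(M,e)$ and $\mathcal T_{t^{-1}}(M,e)$ vanish. Formulas (6.3.a)–(6.3.c) then give $\epsilon(M,t)=\kappa$. It remains to find $\kappa$ from one example.

Apply (6.5.a) to the right-handed trefoil in $Y=S^3$, with $\eta$ a meridian. Then $Y'$ is the Poincaré sphere. On $Y$ and $Y'$ the local system is trivial, and both manifolds have metrics of positive scalar curvature. So each of $HM(Y;\eta)$ and $HM(Y';\eta)$ is a copy of $\Lambda[U,U^{-1}]/\Lambda[U]$ lying in a single parity [KMOS, Sect. 2.2 and 2.7].

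The map $F:HM(Y';\eta)\to HM(Y;\eta)$ has finite dimensional kernel, because $HM(M;\eta)$ is finite dimensional. Hence $F\ne0$. Since $F$ and its target are even, its source is even. The image of $F$ is a non-zero submodule on which $U$ acts surjectively, so $F$ is onto. Exactness now shows that $HM(M;\eta)$ embeds in $HM(Y';\eta)$ by an even map. Thus $\sum_e\chi(M,e)\ge0$.

Let $e_0$ be the Euler structure on $M$ with $c(e_0)=1$. By (4.1.c) and (5.2.a),
$$\tau(M,e_0,\omega_M)=\frac{t\,(t-1+t^{-1})}{(t-1)^2}=1+\frac t{(1-t)^2}.$$
This expression is invariant under $t\mapsto t^{-1}$. So for either generator $t$ and $\deg_te\ge0$, the number $\mathcal T_t(M,e)$ is $1$ if $e=e_0$ and $0$ otherwise. By (6.3.a) and (6.4.a), $\sum_e\chi(M,e)=\kappa$. Hence $\kappa=1$. ∎

**7.3. Proof for $b_1\ge2$.** We use induction on $b=b_1(M)$. Fix $e_0\in\operatorname{Eul}(M)$ and set $H=H_1(M)$.

*Choice of a knot.* The functions $SW(M,\cdot)$ and $\mathcal T(M,\cdot)$ have finite support. Since $b\ge2$, the lattice $H/\operatorname{Tors}H$ has infinitely many primitive directions. So there is $h\in H$, primitive modulo torsion, such that
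$$SW(M,h^ne_0)=\mathcal T(M,h^ne_0)=0\quad\text{for all }n\ne0.\tag{7.3.a}$$
Represent $h$ by a knot with exterior $V$. Denote its meridian by $\lambda$, so that $M=V(\lambda)$. Some closed oriented surface has intersection number $1$ with the knot. Hence $\lambda$ is null-homologous in $V$, and $H_1(V)=H$.

Choose a slope $\mu$ with $\mu\cdot\lambda=1$, and put
$$Y=V(\mu),\qquad Y'=V(\mu+\lambda).$$
Both manifolds have first homology group $G=H/\langle h\rangle$, of rank $b-1\ge1$. In both, the core is homologous to $\lambda$ and so is null-homologous. The manifolds $M$ and $Y'$ are the $0$-surgery and the $(+1)$-surgery on the core in $Y$.

Choose $e\in\operatorname{Eul}(V)$ with $e^M=e_0$. By Sect. 1.2, $c(e^Y)=c(e^{Y'})$ in $G$. If $b=2$, choose the generator $t$ of $G/\operatorname{Tors}G$ so that $\deg_te^Y=\deg_te^{Y'}\ge0$, and read $\mathcal T$ as $\mathcal T_t$ on $Y$ and $Y'$. By (6.4.a) and the induction hypothesis,
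$$\chi(Y,e^Y)=(-1)^b\,\mathcal T(Y,e^Y),\qquad\chi(Y',e^{Y'})=(-1)^b\,\mathcal T(Y',e^{Y'}).\tag{7.3.b}$$

*The torsions.* Give $V$ the homology orientation for which the slope in Lemma 2.2 is $\lambda$. Then $\delta(\mu)=\delta(\mu+\lambda)=1$ and $\delta(\lambda)=-1$. Every character of $G$ is trivial on $\partial V$. Applying (1.2.b) and (1.1.a) to all generic characters of $G$, we obtain in $\mathcal Q(G)$
$$\tau(Y',e^{Y'},\omega_{Y'})-\tau(Y,e^Y,\omega_Y)=-\operatorname{pr}\big(\tau(M,e_0,\omega_M)\big),$$
where $\operatorname{pr}:\mathbf Z[H]\to\mathbf Z[G]$ is the projection. Take the coefficient of $1$ and use (7.3.a):
$$\mathcal T(Y',e^{Y'})-\mathcal T(Y,e^Y)=-\sum_n\mathcal T(M,h^ne_0)=-\mathcal T(M,e_0).\tag{7.3.c}$$

*The Floer groups.* Choose a loop $\eta\subset V$ which is primitive in $G/\operatorname{Tors}G$. It is then also primitive in $H/\operatorname{Tors}H$, so Sect. 6.4 applies to all three manifolds.

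The structures $e^Y,e^{Y'},e_0$ are represented by vector fields which agree on $V$ outside a collar of $\partial V$. So they restrict to the same $Spin^c$-structure on $V$. By the cohomology sequence of the pair, two $Spin^c$-structures on a filling of $V$ have the same restriction to $V$ exactly when they differ by a power of the core. The corresponding summand of (6.5.a) is therefore
$$\cdots\to\bigoplus_nHM(M,h^ne_0;\eta)\to HM(Y',e^{Y'};\eta)\to HM(Y,e^Y;\eta)\to\cdots.$$
All terms are finite dimensional. The two maps between the displayed terms are even, and the connecting map is odd. By (6.4.a) and (7.3.a),
$$\chi(Y',e^{Y'})-\chi(Y,e^Y)=\sum_nSW(M,h^ne_0)=SW(M,e_0).\tag{7.3.d}$$

Formulas (7.3.b)–(7.3.d) give $SW(M,e_0)=(-1)^{b+1}\,\mathcal T(M,e_0)$. ∎

## 8. A surgery formula for the Seiberg-Witten invariants

**8.1. Theorem.** *Let $M$, with $b_1(M)\ge1$, be obtained by Dehn surgery on a link in a closed connected oriented 3-manifold $N$. Assume that the components of the link have finite order in $H_1(N)$. In the notation of Sect. 4.1, 5.1 and 6.2,*
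$$SW(M,e^M)=(-1)^{b_1(N)+n_-}\sum_{I\subset I_0}(-1)^{|\overline I|+1}\det B_I\cdot\big(R_I(\tau_{\overline I})\big)_1.\tag{8.1.a}$$
*If $b_1(M)=1$, the left-hand side means $SW_t(M,e^M)$.*

*Proof.* Combine Theorems 5.2 and 7.1. By (4.1.a), $b_1(M)+n_+=b_1(N)+m-n_-$. Also $m+|I|\equiv|\overline I|\pmod2$. ∎

Every Euler structure on $M$ has the form $e^M$, so (8.1.a) computes the whole function $SW$. The weight with which an element $g\in H_1(E^{\overline I})$ enters the formula depends only on homological data. It is the finite sum
$$(R_I(g))_1=\sum_r\,\prod_{j=1}^mw_j(r_j)$$
over all $r\in\mathbf Z^m$ with $[g]\,h_1^{r_1}\cdots h_m^{r_m}=1$, where
$$w_j(r)=\begin{cases}q_j/d_j,&j\in I,\ 0\le r<d_j,\\ \big(2r+1-d_j+2q_jx_j(g)\big)/(2d_j),&j\in I_0\setminus I,\ 0\le r<d_j,\\-1,&\theta(h_j)>0,\ r\ge0,\\1,&\theta(h_j)<0,\ r<0,\\0,&\text{otherwise.}\end{cases}$$

**8.2. The case of algebraically split links.** We deduce (0.b). Let $N$ be an integral homology sphere and let $B$ be diagonal, with entries $f_j=p_j/q_j$. Then $H$ is the direct product of the cyclic groups $\langle h_j\rangle\cong\mathbf Z/p_j\mathbf Z$. The meridian $t_j$ maps to $h_j^{q_j}$, and $I_0=\overline{J_0}$.

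Assume that $|J_0|\ge2$. Let $I\subset I_0$ and $J=\overline I$. By (4.1.c),
$$\tau_J=\sum_{l\in\mathbf Z^J}z_l(L^J)\prod_{j\in J}(t_j-1)\,t_j^{(k_j+l_j)/2}.$$
The map $R_I$ acts on such a product one variable at a time. Dropping the index $j$ and using (5.1.a), it sends $(t-1)t^a$ to
$$h^{q(a+1)}\big(\rho+q(a+1)\sigma\big)-h^{qa}(\rho+qa\sigma)=h^{qa}(h^q-1)\rho+q\sigma=h^{qa}(1+h+\dots+h^{q-1}).$$
The coefficient of $1$ here is the number of points of $p\mathbf Z$ in $[qa,qa+q)$, which is $\nu(f,a)$.

For $i\in I$, the factor $f_i$ of $\det B_I$ combines with $q_i\sigma_i$ to give $p_i\sigma_i$. Its coefficient of $1$ is $\operatorname{sign}(f_i)$. Finally,
$$(-1)^{n_-}\prod_{i\in I}\operatorname{sign}(f_i)=\prod_{j\in J\setminus J_0}\operatorname{sign}(f_j).$$
Substituting in (8.1.a) gives (0.b).

The corresponding formula for $\mathcal T$ with integral coefficients is printed in [Tu4, (1)] with an extra factor $(-1)^{m+1}$. That factor must be a misprint, since adding a split unknot with framing $1$ would change it and nothing else.

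**8.3. Examples.** 1. The Borromean rings have $\nabla=\prod_{i=1}^3(t_i-t_i^{-1})$. Surgery with coefficients $(0,0,0)$ gives the 3-torus. By (0.b), $SW=+1$ for $k=(1,1,1)$ and $SW=0$ for all other $k$.

2. Form the connected sum of $g\ge1$ copies of the Borromean rings along one component $L_0$. Its Conway function is
$$(t_0-t_0^{-1})^{2g-1}\prod_{i=1}^{2g}(t_i-t_i^{-1}),$$
and deleting $L_0$ leaves a trivial link. Perform surgery with coefficient $f=p/q\ne0$ on $L_0$ and $0$ on the other components. The result $M$ is a Seifert manifold over a surface of genus $g$, with $b_1(M)=2g$. Let $h=h_0$, an element of order $|p|$, and let $k=(2g-1,1,\dots,1)$. Theorems 5.2 and 7.1 give
$$\sum_{u\in H}SW(M,u^{-1}e_k^M)\,u=\operatorname{sign}(f)\,(1+h+\dots+h^{q-1})\,(h^q-1)^{2g-2}.$$
For $q=1$ this refines the formula $\pm(h-1)^{2g-2}$ for circle bundles in [Tu4].

For $g\ge2$ and $|p|\ge2$ the right-hand side is non-zero, while its image in $\mathbf Z[H/\operatorname{Tors}H]$ is zero. Thus $\Delta(M)=0$, and the sign cannot be read off from [MT]. For instance, $g=2$ and $f=2$ give $2-2h$.
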